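\documentclass[onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\Fq{{\mathbb F}_q}
\newcommand\cO{{\mathcal O}}

\title{A Lower Bound of Tsfasman-Vl\u adu\c t-Zink Type\\ on All the Generalized Hamming Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that a curve of genus $g$ over $\Fq$ with $n+2$ rational points gives, for all $r\leq k\leq n$, an $[n,k]$ code whose $r$-th generalized Hamming weight is within $O(g/r)$ of the Singleton bound. The codes are subcodes of one-point algebraic-geometry codes. For square $q$, their rate and their relative $r$-th weight satisfy asymptotically $R+\delta_r\geq 1-c_q/(r(\sqrt q-1))$, where $c_q$ tends to $3$ as $q$ grows. If $q\geq 961$, this exceeds the Gilbert-Varshamov bound for \emph{every} $r$, on an interval independent of $r$. The earlier bounds from curves could do so only for $r<\sqrt q/\log_2q$. If the constant is doubled, one flag of codes works for all $r$ at once, and so does its dual. The result is compared with Hermitian codes and with the codes on a Garcia-Stichtenoth tower, some of which are shown to lie below the Gilbert-Varshamov bound.
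\end{abstract}

\section{Introduction}
The $r$-th generalized Hamming weight $d_r$ of a linear code is the least number of coordinates that can carry a subcode of dimension $r$. Wei \cite{Wei} showed that these weights govern the wire-tap channel of type II and the behavior of linear resilient functions. They determine how many erasures can be corrected with a list of a given size \cite{Guruswami}, and they bound the information leaked by a ramp secret sharing scheme \cite{GMMMR}. In all these applications one wants $d_r$ to be as close as possible to the Singleton bound $n-k+r$.

For long codes over a fixed field $\Fq$ this is measured by $\alpha_r(\delta)$, the supremum of the limit rates of sequences of linear codes with $n\to\infty$ and $\liminf d_r/n\geq\delta$. The Singleton bound gives $\alpha_r(\delta)\leq 1-\delta$. Random codes give the Gilbert-Varshamov bound \cite{HKLY,Guruswami},
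\begin{equation}\label{eq:GV}
\alpha_r(\delta)\geq 1-\delta-\frac{H(\delta)+\delta\log_2(1-q^{-r})}{r\log_2q},\qquad 0<\delta<1-q^{-r},
\end{equation}
where $H$ is the binary entropy function. We refer to the amount subtracted from $1-\delta$ as the \emph{loss} of a bound. For $r=1$ and $q$ a square, Tsfasman, Vl\u adu\c t and Zink \cite{TVZ} showed that algebraic-geometry (AG) codes have loss at most $1/(\sqrt q-1)$, which improves on \eqref{eq:GV} for $q\geq 49$. It is natural to ask whether curves keep this advantage over random codes along the whole weight hierarchy.

Two methods have been used to bound the higher weights of AG codes. The first one relies on the Weierstrass semigroup, through the order bounds of \cite{HePe} and the Feng-Rao numbers of \cite{FaMu}. Bras-Amor\'os, Lee and Vico-Oton \cite{BLV} estimated these numbers for every semigroup, and applied the estimate to Hermitian codes and to a Garcia-Stichtenoth tower. Their estimate adds at most $2r-2$ to the Goppa bound, so it has no effect on $\alpha_r$. The second method relies on the gonality sequence of the curve \cite{Munuera,YKS,TV}; see \cite{SGJ} for recent exact computations. For square $q$, the best asymptotic bound that we know to come from it is that of Ding, Jin and Xing \cite{DJX},
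\begin{equation}\label{eq:DJX}
\alpha_r(\delta)\geq 1-\delta-\frac1{\sqrt q-1}+\frac{q^{r-1}-1}{q^r-1}.
\end{equation}
Its loss is larger than $1/\sqrt q$ for all $r$. Hence \eqref{eq:DJX} is weaker than \eqref{eq:GV} as soon as $r\geq\sqrt q/\log_2q$. Even when $r$ is a small constant fraction of the length, the known bounds for AG codes stay away from the Singleton bound, as explained in \cite{GMMMR}. Random AG codes inherit many properties of random linear codes \cite{YuanZhu}, but such a transfer does not go beyond \eqref{eq:GV}.

We prove that the factor $1/r$ of \eqref{eq:GV} and the factor $1/\sqrt q$ of \eqref{eq:DJX} can be obtained together. Let $A(q)$ be Ihara's constant, that is, the upper limit, as the genus grows, of the number of rational points of a curve over $\Fq$ divided by its genus. It is always positive \cite{Serre83}, and it equals $\sqrt q-1$ for square $q$ \cite[Ch.~7]{Sti}. Then, for all $q$ and all $r$,
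\begin{equation}\label{eq:main}
\alpha_r(\delta)\geq 1-\delta-\frac{c_q}{r\,A(q)},\qquad\mbox{where}\quad c_q=3+2\log_q\left(1+\frac1{\sqrt q}\right)
\end{equation}
(Theorem~\ref{t:codes}, Corollary~\ref{c:asymptotic}). Consequently, the Gilbert-Varshamov bound is not tight for any $r$ if $q\geq 961$ is a square, or if $q$ is large enough and not prime (Corollary~\ref{c:GV}). With $2c_q$ in place of $c_q$, the same codes serve for all $r$.

The proof does not require any knowledge of the gonality sequence. We keep only the functions whose first $2g$ coefficients at an auxiliary point lie in a random subspace, where $g$ is the genus. For an arbitrary random subcode one would need a union bound over the $2^n$ sets of coordinates, and this leads back to \eqref{eq:GV}. For these subcodes a set of coordinates matters only through its class in a ray class group, and there are only about $q^{3g}$ classes. On a curve with many points this is exponentially smaller than $2^n$. Two ingredients have precedents. Divisor classes were counted by Vl\u adu\c t \cite{Vladut} and Xing \cite{Xing} in order to choose a code with a large minimum distance. Linear conditions on local expansions were imposed by Guruswami and Xing \cite{GuXi} in order to shorten the lists in decoding from errors.

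Section~\ref{s:local} contains the results on divisors, including a Brill-Noether inequality for certain singular curves with many points (Corollary~\ref{c:singular}). Section~\ref{s:codes} translates them to codes. In Section~\ref{s:examples} we examine the two families of codes studied in \cite{BLV}, and we see that in both of them the bound fails without the extra conditions.

\section{Riemann-Roch spaces with a local condition}\label{s:local}

Throughout, $X$ is a smooth, projective, geometrically irreducible curve over $\Fq$ of genus $g\geq1$ and class number $h$, and $P,Q$ are two different rational points of $X$. All divisors are defined over $\Fq$. For a divisor $E$, we write $\ell(E)=\dim L(E)$ and $i(E)=\ell(E)-(\deg E+1-g)$. We use the following standard facts \cite[Ch.~1 and 5]{Sti}.
\begin{enumerate}
\item (Riemann-Roch) $i(E)\geq0$, with equality if $\deg E\geq 2g-1$. If one of the numbers $\ell(E)$, $i(E)$ is positive, then the other one is at most $g$.
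\item (Clifford) $\ell(E)\leq 1+\frac12\deg E$ if $0\leq\deg E\leq 2g$. For the last two degrees this follows from 1).
\item (Weil) There are $h$ divisor classes of each degree, and $h\leq(1+\sqrt q)^{2g}$.
\end{enumerate}
Our bounds are expressed in terms of the number
\[
B=2g-1+\log_q(16gh).
\]
Since $c_q=2+2\log_q(1+\sqrt q)$, fact 3) gives
\begin{equation}\label{eq:B}
B\leq c_q\,g+\log_q(16g).
\end{equation}

\subsection{Transverse subspaces}

Let $t$ be a local parameter at $P$, and consider the algebra $J=\cO_P/t^{2g}\cO_P\cong\Fq[t]/(t^{2g})$. For a divisor $E$ with coefficient $e_P$ at $P$, define
\[
\pi_E:L(E)\longrightarrow J,\qquad f\longmapsto t^{e_P}f \bmod t^{2g}.
\]
The kernel of $\pi_E$ is $L(E-2gP)$. We denote its image by $U_E$. Given a vector subspace $V\subseteq J$ of codimension $b$, put
\[
L_V(E)=\pi_E^{-1}(V),\qquad \ell_V(E)=\dim L_V(E),\qquad i_V(E)=\ell_V(E)-(\deg E+1-g-b).
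\]
For a subspace $U\subseteq J$, let $\mu(U)$ be the dimension of $U\cap V$ and let $\nu(U)$ be the codimension of $U+V$ in $J$. Then
\begin{equation}\label{eq:munu}
\mu(U)-\nu(U)=\dim U-b.
\end{equation}
Since $\dim U_E=\ell(E)-\ell(E-2gP)$, we get
\begin{equation}\label{eq:split}
\ell_V(E)=\ell(E-2gP)+\mu(U_E),\qquad i_V(E)=i(E)+\nu(U_E).
\end{equation}
In particular $i_V(E)\geq0$. The next lemma shows that there are few subspaces of the form $U_E$.

\begin{lemma}\label{l:few}
As $E$ runs over all the divisors of $X$, the space $U_E$ takes at most $4gh\,q^{2g-1}$ nonzero values.
\end{lemma}

\begin{IEEEproof}
Suppose that $E'=E+(z)$ for a nonzero function $z$. Then $f\mapsto f/z$ is an isomorphism from $L(E)$ to $L(E')$, and
\[
\pi_{E'}(f/z)=\frac{t^{v_P(z)}}{z}\,\pi_E(f).
\]
So $U_{E'}$ is the product of $U_E$ by a unit of $J$. There are $(q-1)q^{2g-1}$ units, and the constant ones fix every subspace. Therefore each divisor class contributes at most $q^{2g-1}$ subspaces.

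If $\deg E<0$, then $U_E=0$. If $\deg E\geq4g-1$, then $\ell(E)-\ell(E-2gP)=2g$, and so $U_E=J$. Hence every nonzero value is taken on one of the $4gh$ classes with degree between $0$ and $4g-1$.
\end{IEEEproof}

We say that $V$ is \emph{transverse} if $\mu(U_E)\,\nu(U_E)<B$ for every divisor $E$.

\begin{lemma}\label{l:random}
Let $0\leq b\leq 2g$ and $\tau\geq0$, and let $V$ be a uniformly random subspace of $J$ of codimension $b$. The probability that $\mu(U_E)\,\nu(U_E)\geq B+\tau$ for some divisor $E$ is less than $q^{-\tau}$. In particular, there are transverse subspaces of every codimension.
\end{lemma}

\begin{IEEEproof}
A fixed subspace of dimension $j\leq 2g-b$ is contained in $V$ with probability
\[
\prod_{a=0}^{j-1}\frac{q^{2g-b}-q^a}{q^{2g}-q^a}\leq q^{-jb},
\]
and a subspace of larger dimension is never contained in $V$. A space of dimension $u$ has fewer than $4q^{j(u-j)}$ subspaces of dimension $j$, because $\prod_{a\geq1}(1-q^{-a})>1/4$. So, for a fixed $U\subseteq J$ of dimension $u$,
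\begin{equation}\label{eq:tail}
\Pr[\mu(U)\geq j]<4q^{-j(j-u+b)}.
\end{equation}
Let $j$ be the least nonnegative integer with $j(j-u+b)\geq B+\tau$. By \eqref{eq:munu} we have $\nu(U)=\mu(U)-u+b$, so the inequality $\mu(U)\nu(U)\geq B+\tau$ implies $\mu(U)\geq j$. By \eqref{eq:tail}, it has probability less than $4q^{-B-\tau}$. It cannot hold for $U=0$. Adding over the subspaces in Lemma~\ref{l:few}, the total probability is less than
\[
16gh\,q^{2g-1}q^{-B-\tau}=q^{-\tau}.
\]
The last statement is the case $\tau=0$.
\end{IEEEproof}

\subsection{An upper bound for the speciality}

For $r\geq1$ define
\[
\sigma_r(V)=\max\{i_V(E):\ell_V(E)\geq r\}.
\]
By \eqref{eq:split} and fact 1), $\sigma_r(V)\leq g+b$. The space $L_V(E-Q)=L_V(E)\cap L(E-Q)$ has codimension at most one in $L_V(E)$, and so $i_V(E-Q)\geq i_V(E)$. Subtracting $Q$ repeatedly, we see that the maximum is attained at a divisor with $\ell_V(E)=r$. Therefore
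\begin{equation}\label{eq:gonality}
\sigma_r(V)=g+b+r-1-\min\{\deg E:\ell_V(E)\geq r\}.
\end{equation}
For $V=J$, the minimum in \eqref{eq:gonality} is the $r$-th term of the gonality sequence of $X$.

\begin{theorem}\label{t:one}
For every $r\geq1$ there is a subspace $V\subseteq J$ with $\sigma_r(V)<B/r$.
\end{theorem}

\begin{IEEEproof}
If $r>g$, then $\sigma_r(J)=0$ by fact 1). Suppose that $r\leq g$. Let $s=\lceil B/r\rceil$ and let $V$ be a transverse subspace of codimension
\[
b=\min\{2g,\ g+s-r\}.
\]
Consider a divisor $E$ of degree $2g-1$. Then $\ell(E-2gP)=0$ and $\dim U_E=g$. So $\ell_V(E)=\mu(U_E)$ and $\nu(U_E)=\mu(U_E)-g+b$.

We claim that $\ell_V(E)<r$. If $b=2g$, then $V=0$ and $\mu(U_E)=0$. If $b=g+s-r$, then $\mu(U_E)\geq r$ would give $\nu(U_E)\geq s$ and $\mu(U_E)\nu(U_E)\geq rs\geq B$, which contradicts the choice of $V$.

Adding multiples of $Q$, the claim extends to all divisors of degree at most $2g-1$. So the minimum in \eqref{eq:gonality} is at least $2g$, and $\sigma_r(V)\leq b-g+r-1\leq s-1<B/r$.
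\end{IEEEproof}

The subspace in Theorem~\ref{t:one} depends on $r$. At the cost of a factor two, this dependence can be removed.

\begin{theorem}\label{t:all}
Suppose that $V$ is a transverse subspace of codimension $g$. Then every divisor $E$ satisfies
\[
\ell_V(E)\,i_V(E)<2B.
\]
In particular, $\sigma_r(V)<2B/r$ for all $r\geq1$.
\end{theorem}

\begin{IEEEproof}
Write $r=\ell_V(E)$, $s=i_V(E)$ and $e=\deg E$. We can assume that $r,s\geq1$. Then $e\geq0$ and, by the definition of $i_V$,
\[
e=2g-1+r-s.
\]

Suppose first that $e\leq2g-1$. Then $\ell(E-2gP)=0$, and $\mu(U_E)=r$ by \eqref{eq:split}. Clifford's theorem gives
\[
i(E)\leq g-\frac e2=\frac{s-r+1}2\leq\frac s2,
\]
and so $\nu(U_E)=s-i(E)\geq s/2$.

Suppose now that $e\geq2g$. Then $i(E)=0$ and $\nu(U_E)=s\geq1$. So $U_E\neq J$, which forces $e<4g-1$. Clifford's theorem, applied to $E-2gP$, gives
\[
\ell(E-2gP)\leq1+\frac{e-2g}2=\frac{r-s+1}2\leq\frac r2,
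\]
and so $\mu(U_E)\geq r/2$.

In both cases $rs\leq2\mu(U_E)\nu(U_E)<2B$.
\end{IEEEproof}

\subsection{Singular curves satisfying a Brill-Noether inequality}

On a general complex curve of genus $g$, every line bundle satisfies $h^0h^1\leq g$. The next corollary gives an inequality of the same order on a curve having as many rational points as $X$.

\begin{corollary}\label{c:singular}
There is an integral projective curve $X'$ over $\Fq$ of arithmetic genus $4g-1$, with normalization $X$ and smooth outside the image of $P$, such that every line bundle on $X'$ defined over $\Fq$ satisfies
\[
(h^0-1)\,h^1<2B.
\]
\end{corollary}

\begin{IEEEproof}
Let $V$ be as in Theorem~\ref{t:all} and let $\widetilde V$ be its preimage in $\cO_P$. The space $M=t^{2g}\widetilde V$ satisfies $M\cdot M\subseteq t^{4g}\cO_P\subseteq M$. Hence $\cO'=\Fq+M$ is a local subring of $\cO_P$, of codimension $3g-1$. Replacing $\cO_P$ by $\cO'$ defines a curve $X'$ of arithmetic genus $g+(3g-1)$ \cite[Ch.~IV]{Serre}.

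Given a line bundle on $X'$, choose a rational section that generates it at the singular point, and let $E$ be the divisor of this section. The space of global sections is then $L(E)\cap\cO'$. Put $E'=E-2gP$. The subspace $L(E)\cap M=L_V(E')$ has codimension at most one in $L(E)\cap\cO'$, so $h^0-1\leq\ell_V(E')$. By the Riemann-Roch theorem on $X'$,
\[
(h^0-1)-h^1=\deg E+1-4g=\ell_V(E')-i_V(E').
\]
So $h^1\leq i_V(E')$, and the result follows from Theorem~\ref{t:all}.
\end{IEEEproof}

\section{A lower bound on the generalized Hamming weights}\label{s:codes}

\subsection{Singleton defects}

Let $C$ be an $[n,k]$ code. For $1\leq r\leq k$, its $r$-th \emph{Singleton defect} is
\[
s_r(C)=n-k+r-d_r(C).
\]
For $S\subseteq\{1,\dots,n\}$, let $\rho(S)$ be the dimension of the projection of $C$ on the coordinates in $S$.

\begin{lemma}\label{l:defect}
For $1\leq r\leq k$ there is a set $S$ with $k-\rho(S)=r$ and $\#S-\rho(S)=s_r(C)$. For $1\leq r\leq n-k$ there is a set $S$ with $\#S-\rho(S)=r$ and $k-\rho(S)=s_r(C^\perp)$.
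\end{lemma}

\begin{IEEEproof}
The words of $C$ vanishing on $S$ form a space of dimension $k-\rho(S)$. Let $S$ be the complement of the support of an $r$-dimensional subcode attaining $d_r(C)$. This dimension is then exactly $r$, because the weight hierarchy is strictly increasing \cite{Wei}. So $\#S-\rho(S)=n-d_r(C)-(k-r)=s_r(C)$.

The words of $C^\perp$ supported in $S$ form a space of dimension $\#S-\rho(S)$. If $S$ is the support of an $r$-dimensional subcode attaining $d_r(C^\perp)$, this dimension is again $r$. So $k-\rho(S)=k+r-d_r(C^\perp)=s_r(C^\perp)$.
\end{IEEEproof}

Now let $P_1,\dots,P_n$ be distinct rational points of $X$, different from $P$ and $Q$. For a divisor $G$ whose support contains none of the $P_j$, define
\[
C_V(G)=\{(f(P_1),\dots,f(P_n)):f\in L_V(G)\}.
\]
This is a subcode of codimension at most $b$ of the usual AG code $C_J(G)$.

\begin{lemma}\label{l:transfer}
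Let $C=C_V(G)$ have dimension $k$. For every set $S$, the divisor $E=G-\sum_{j\in S}P_j$ satisfies
\[
k-\rho(S)\leq\ell_V(E),\qquad \#S-\rho(S)\leq i_V(E).
\]
Consequently, $s_r(C)\leq\sigma_r(V)$ for $1\leq r\leq k$.
\end{lemma}

\begin{IEEEproof}
The divisors $G$ and $E$ have the same coefficient at $P$. So $L_V(E)$ is the kernel of the evaluation of $L_V(G)$ at the points indexed by $S$, and $\rho(S)=\ell_V(G)-\ell_V(E)$. The first inequality follows from $k\leq\ell_V(G)$. Since $\#S=\deg G-\deg E$, we also have
\[
\#S-\rho(S)=i_V(E)-i_V(G)\leq i_V(E).
\]
For the last statement, take the first set in Lemma~\ref{l:defect}. Then $\ell_V(E)\geq r$ and $s_r(C)\leq i_V(E)\leq\sigma_r(V)$.
\end{IEEEproof}

\subsection{Bound on the generalized Hamming weights}

We can now prove the main result. Recall from \eqref{eq:B} that $B\leq c_qg+\log_q(16g)$.

\begin{theorem}\label{t:codes}
Suppose that there is a curve of genus $g\geq1$ over $\Fq$ with at least $n+2$ rational points.
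\begin{enumerate}
\item For all $1\leq r\leq k\leq n$ there is an $[n,k]$ code over $\Fq$ with
\[
d_r>n-k+r-\frac Br.
\]
\item There are codes $C_1\subset C_2\subset\dots\subset C_n=\Fq^n$, with $\dim C_k=k$, whose rank functions $\rho_k$ satisfy
\begin{equation}\label{eq:product}
(k-\rho_k(S))\,(\#S-\rho_k(S))<2B
\end{equation}
for all $k$ and all $S$. For every $k$, and every $r$ for which the weights are defined,
\[
d_r(C_k)>n-k+r-\frac{2B}r,\qquad d_r(C_k^\perp)>k+r-\frac{2B}r.
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For any $V$, the codes $C_V(mQ)$ with $m\in{\mathbb Z}$ are nested, and the dimension grows by at most one at each step. They are zero for $m<0$. For large $m$ they equal $\Fq^n$, because $L_V(mQ)$ contains $L(mQ-2gP)$. So every dimension $k$ occurs among them.

For 1), take $V$ as in Theorem~\ref{t:one} and apply the last statement of Lemma~\ref{l:transfer}. For 2), take $V$ as in Theorem~\ref{t:all}. The two inequalities in Lemma~\ref{l:transfer} give \eqref{eq:product}. Applying \eqref{eq:product} to the sets in Lemma~\ref{l:defect}, we get $r\,s_r(C_k)<2B$ and $r\,s_r(C_k^\perp)<2B$.
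\end{IEEEproof}

\begin{corollary}\label{c:asymptotic}
The bound \eqref{eq:main} holds for every prime power $q$ and every $r\geq1$. Moreover, for each $0<R<1$ there is one sequence of codes over $\Fq$, with length tending to infinity and rate tending to $R$, such that
\[
\liminf\frac{d_r}n\geq1-R-\frac{2c_q}{r\,A(q)}\qquad\mbox{for all }r\geq1.
\]
\end{corollary}

\begin{IEEEproof}
Take curves with $g\to\infty$ whose number $N$ of rational points satisfies $N/g\to A(q)$. Put $n=N-2$ and $k=\lceil Rn\rceil$. By \eqref{eq:B}, $\limsup B/n\leq c_q/A(q)$. The two statements now follow from the two parts of Theorem~\ref{t:codes}.
\end{IEEEproof}

\begin{corollary}\label{c:GV}
Suppose that $q$ is a square with $q\geq31^2$, or that $q$ is large enough and not prime. There is an open interval around $\delta=1/2$ on which \eqref{eq:main} is strictly better than the Gilbert-Varshamov bound \eqref{eq:GV} for every $r\geq1$. The same holds with $2c_q$ in place of $c_q$ if $31^2$ is replaced by $79^2$.
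\end{corollary}

\begin{IEEEproof}
Multiply both losses by $r\log_2q$. Since $\log_2(1-q^{-r})\geq\log_2(1-q^{-1})$, it is enough to have
\begin{equation}\label{eq:compare}
\frac{c_q\log_2q}{A(q)}<H(\delta)+\delta\log_2(1-q^{-1}).
\end{equation}
This condition does not involve $r$, and by continuity it suffices to check it at $\delta=1/2$.

Among squares $q$, the left side decreases and the right side increases with $q$. For $q=31^2$, the left side is less than $0.994$ and the right side is more than $0.999$. For $q=79^2$, twice the left side is less than $0.971$.

If $q=p^{2m+1}$ with $p$ prime and $m\geq1$, then $A(q)$ is at least the harmonic mean of $p^m-1$ and $p^{m+1}-1$ \cite{BBGS}. So $A(q)\geq q^{1/3}-1$, and the left side of \eqref{eq:compare} tends to zero as $q$ grows.
\end{IEEEproof}

The proof also shows that, as $q$ grows through non-prime values, the interval eventually contains any given $0<\delta<1$.

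\begin{remark}
A code corrects any $d_r-1$ erasures with a list of size at most $q^{r-1}$ \cite{Guruswami}. Take $r=\lfloor c_q/(\varepsilon A(q))\rfloor+1$ in \eqref{eq:main}. For square $q$ we obtain long linear codes of rate $R$ that correct a fraction $1-R-\varepsilon$ of erasures with lists of size at most
\[
2^{\theta_q/\varepsilon},\qquad\mbox{where}\quad\theta_q=\frac{c_q\log_2q}{\sqrt q-1}.
\]
Here $\theta_q\to0$ as $q$ grows. The list size given by \eqref{eq:GV} is $2^{(H(R)+o(1))/\varepsilon}$ as $\varepsilon\to0$, over every field.
\end{remark}

\begin{remark}
Consider the ramp secret sharing scheme, or the wire-tap code, defined by two members $C_{k'}\subset C_k$ of the flag in Theorem~\ref{t:codes}. A set $S$ of shares reveals $\rho_k(S)-\rho_{k'}(S)$ of the $k-k'$ symbols of information in the secret. The number revealed is at most $\#S-\rho_{k'}(S)$, and the number missing is at most $k-\rho_k(S)$. So, by \eqref{eq:product}, for every $j\geq1$, any $k'-j$ shares reveal fewer than $2B/j$ symbols, and any $k+j$ shares miss fewer than $2B/j$ symbols.
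\end{remark}

\begin{remark}
A similar bound holds for codes that keep the multiplicative structure of AG codes. Let $C'(m)$ be the one-point code on the curve $X'$ of Corollary~\ref{c:singular}, obtained by evaluating $L(mQ)\cap\cO'$. Since $\cO'$ is a ring, the componentwise product of $C'(m)$ and $C'(m')$ lies in $C'(m+m')$. The code $C'(m)$ contains $C=C_V(mQ-2gP)$ with codimension at most one. If the codimension is one and $r\geq2$, then $d_r(C'(m))\geq d_{r-1}(C)$, that is, $s_r(C'(m))\leq s_{r-1}(C)$. In either case, Theorem~\ref{t:all} and Lemma~\ref{l:transfer} give
\[
s_r(C'(m))<\frac{2B}{r-1}\qquad\mbox{for }2\leq r\leq\dim C'(m).
\]
\end{remark}

\begin{remark}
By Lemma~\ref{l:random}, if $B$ is replaced by $B+\tau$ throughout, then a random $V$ works with probability greater than $1-q^{-\tau}$. Taking $\tau=\sqrt g$ does not change the asymptotic bounds. We do not know an efficient way to certify a given $V$. So the problem of improving \eqref{eq:DJX} by an explicit construction, posed in \cite{DJX}, is not settled here.
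\end{remark}

\subsection{Sharpness of the bound}

Over an algebraically closed field, every smooth curve of genus $g$ has a divisor with $\ell(E)\geq r$ and $i(E)\geq s$ whenever $rs\leq g$ \cite{KlLa}. Hence no upper bound on $\sigma_r(J)$ that remains valid under extension of the constant field can be smaller than $\lfloor g/r\rfloor$. Theorem~\ref{t:one} reaches this order of magnitude starting from any curve, however special its divisors are.

We do not know whether the order $1/r$ is optimal among all linear codes. The Plotkin bound for higher weights \cite{HKLY,TV} gives $\alpha_r(\delta)\leq1-\delta/(1-q^{-r})$, and so it only forces a loss of $\delta/(q^r-1)$. Nor do we know whether $c_q$ can be replaced by $1$. For $r\leq3$, the bound \eqref{eq:main} is weaker than \eqref{eq:DJX}, and over small fields it is weaker than \eqref{eq:GV}.

\subsection{An example}

Take $q=2^{16}$ and $\delta=1/2$, so that $A(q)=255$ and $c_q<3.001$. The losses of the three bounds, in units of $10^{-3}$ and rounded, are as follows.
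\[
\begin{array}{l|ccccc}
r&1&4&16&64&256\\\hline
\mbox{Gilbert-Varshamov \eqref{eq:GV}}&62.5&15.6&3.91&0.977&0.244\\
\mbox{Ding-Jin-Xing \eqref{eq:DJX}}&3.92&3.91&3.91&3.91&3.91\\
\mbox{Bound \eqref{eq:main}}&11.8&2.94&0.735&0.184&0.046
\end{array}
\]
The advantage of \eqref{eq:DJX} over random codes disappears at $r=16$. The loss of \eqref{eq:main} is less than one fifth of that of \eqref{eq:GV} for every $r$.

\section{Comparison with two classical families of codes}\label{s:examples}

In this section $q=q_0^2$. We check that the usual one-point codes do not satisfy the bounds in Theorem~\ref{t:codes} when $q$ is large. So those bounds could not have been obtained by a finer analysis of the Weierstrass semigroup or of the gonality sequence of these curves.

\subsection{Hermitian codes}

The curve $x^{q_0+1}=y^{q_0}+y$ has $q_0^3+1$ rational points and genus $g=q_0(q_0-1)/2$. By \eqref{eq:B}, $2B\leq(3+o(1))q$ as $q$ grows. Apply \eqref{eq:product} with $n=q_0^3-1$ and $\#S=k$. We obtain, for every $k$, an $[n,k]$ code in which any $k$ columns of a generator matrix have rank at least
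\[
k-(\sqrt3+o(1))\,n^{1/3}.
\]

Now consider the usual Hermitian codes, of length $n=q_0^3$, with $Q$ the point at infinity. Let $k$ be a multiple of $q_0$ with $g\leq k\leq n-g$. The evaluation of $L((k+g-1)Q)$ is injective, and it gives a code of dimension $k$. Let $S$ be a union of $k/q_0$ fibers of $x$. The sum of the points in $S$ is equivalent to $kQ$, and so $k-\rho(S)=\ell((g-1)Q)$. This is the number of elements smaller than $g$ in the semigroup generated by $q_0$ and $q_0+1$. The semigroup is the union of the intervals $[jq_0,jq_0+j]$ with $j\geq0$, so this number is $(1/8+o(1))q$. Hence these $k$ columns have rank only
\[
k-(1/8+o(1))\,n^{2/3}.
\]

\subsection{Codes on the Garcia-Stichtenoth tower}

The tower in \cite{GaSt} is given by ${\mathcal F}_1=\Fq(x_1)$ and ${\mathcal F}_m={\mathcal F}_{m-1}(x_m)$, where
\[
x_m^{q_0}+x_m=\frac{x_{m-1}^{q_0}}{x_{m-1}^{q_0-1}+1}.
\]
We need the following facts from \cite{GaSt}. The degree of ${\mathcal F}_m$ over ${\mathcal F}_1$ is $q_0^{m-1}$. The pole of $x_1$ is totally ramified, and we call $Q_m$ the place of ${\mathcal F}_m$ above it. The $q-q_0$ places $x_1=\beta$, with $\beta\in\Fq$ and $\beta^{q_0}+\beta\neq0$, split completely. They provide $n=(q_0-1)q_0^m$ evaluation points. The genus is
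\[
g_m=(q_0^{\lceil m/2\rceil}-1)(q_0^{\lfloor m/2\rfloor}-1).
\]
Thus $n/g_m\to q_0-1$, and the subcodes in Theorem~\ref{t:codes} satisfy
\begin{equation}\label{eq:GSnew}
\limsup_{m\to\infty}\frac{s_r}n\leq\frac{c_q}{r(q_0-1)}.
\end{equation}

For the one-point codes themselves, suppose that $q_0\geq4$. Fix an integer $j\geq1$ and let
\[
u=\left\lfloor\frac{q_0+1}2\right\rfloor,\qquad r=uq_0^{j-1}.
\]
By Riemann's inequality, the divisor $(g_{2j-1}+r-1)Q_{2j-1}$ of ${\mathcal F}_{2j-1}$ has dimension at least $r$. Pulling it back to ${\mathcal F}_m$, for $m\geq2j-1$, we get $\ell(\lambda Q_m)\geq r$, where
\[
\lambda=q_0^{m-2j+1}(g_{2j-1}+r-1)=q_0^m-q_0^{m-j}(q_0+1-u).
\]
Fix an integer $w$ with $2q_0\leq w\leq q-2q_0$, and let $C$ be the one-point code defined by $G=(\lambda+wq_0^{m-1})Q_m$. Then $2g_m-2<\deg G<n$, so the evaluation is injective and $k=\deg G+1-g_m$.

Multiply $L(\lambda Q_m)$ by the product of $w$ different factors $x_1-\beta$, with $\beta$ as above. This gives a subcode of dimension at least $r$ that vanishes at $wq_0^{m-1}$ coordinates. Hence
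\[
s_r(C)\geq wq_0^{m-1}-k+r=g_m-\lambda+r-1.
\]
Since $g_m/q_0^m\to1$ and $u(q_0+1-u)\geq q_0(q_0+2)/4$, we conclude that
\begin{equation}\label{eq:GSold}
\liminf_{m\to\infty}\frac{s_r(C)}n\geq\frac{q_0+1-u}{(q_0-1)q_0^j}=\frac{u(q_0+1-u)}{r\,q_0(q_0-1)}>\frac1{4r}.
\end{equation}
The loss in \eqref{eq:GV} is at most $1/(r\log_2q)\leq1/(4r)$. So, for infinitely many $r$, the tower carries sequences of one-point codes that lie strictly below the Gilbert-Varshamov bound for the $r$-th weight. By \eqref{eq:GSnew} and \eqref{eq:GSold}, the local condition gives codes of the same rate, on the same curves, whose defect is smaller by a factor of at least $(\sqrt q-1)/(4c_q)$.

\end{document}
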